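\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}{Proposition}
  \newtheorem{corollary}{Corollary}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\Li}{\op{Li}}
\newcommand{\Cl}[2]{\op{Cl}_{#1}\left({#2}\right)}
\newcommand{\Ls}[2]{\op{Ls}_{#1}\left({#2}\right)}
\newcommand{\Lsc}[3]{\op{Lsc}_{#1,#2}\left({#3}\right)}
\newcommand{\mean}[1]{\left\langle{#1}\right\rangle}

\title{Log-sine evaluations of Mahler measures\\ by varying one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, by calculus alone, of the log-sine evaluations of the
  higher Mahler measures $\mu_n(1+x+y)$, $n\le3$, due to Borwein, Borwein,
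  Straub and Wan \cite{bbsw}. The idea is to vary the length of one step in a
  three-step random walk. The same computation proves the more concise formula
  for $\mu_3(1+x+y)$ which those authors conjectured, and with it an identity
  found numerically by Davydychev and Kalmykov.
\end{abstract}

\section{Introduction}\label{sec:intro}

The higher Mahler measures $\mu_n$ were introduced in \cite{klo}. For $1+x+y$,
the first was evaluated by Smyth \cite{smyth} and the second by Borwein and
Straub \cite{logsin1}. In \cite[Thms.~5 and 6]{bbsw} the first three are
expressed through log-sine and log-sine-cosine integrals. That proof starts
from a ${}_3F_2$ formula for the moments of a random walk \cite{bswz}, expands
it into inverse binomial sums, evaluates these by fifteen formulae from
\cite{dk2}, and simplifies the result with the algorithms of \cite{logsin-ev}.
A shorter formula for $\mu_3$ is left as \cite[Conj.~1]{bbsw}. It is equivalent
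to a relation found by PSLQ in \cite[(A.30)]{dk1}.

Zhou \cite{zhou} has since expressed every $\mu_n(1+x+y)$ in multiple
polylogarithms at roots of unity, by way of Bessel integrals and iterated
integrals on moduli spaces. His explicit values are obtained with the packages
\texttt{HyperInt} and \texttt{MultipleZetaValues}. His value of $\mu_3$ is the
conjectured one, once $\op{Ls}_4(2\pi/3)$ is rewritten as in
\cite[\S7.2]{bbsw}. Thus the formulae below are known. What we add is a proof
which can be checked by hand and which needs no binomial sums, multiple
polylogarithms or tables of reductions. Its only inputs from the theory of
special functions are the beta integral, standard properties of $\Gamma$, and
the Fourier series of $\log(2\sin\frac\theta2)$.

We replace $1+x+y$ by $a+x+y$ and use a differential equation in $a$. Such
equations have been used for related zeta Mahler functions in
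\cite{ringeling,lnrr}. Solving a hypergeometric equation order by order in a
trigonometric variable is a method from the study of Feynman diagrams
\cite{kwy}. Our variable is the apex angle of the triangle with sides $a,1,1$,
as suggested by the Cassaigne--Maillot formula \cite{maillot}. The gain comes
from the choice of unknown: it is the \emph{second} derivative in $a$ whose
expansion is elementary.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation, and
Section \ref{sec:logsin} computes the few integrals that we need. In Section
\ref{sec:walks} we derive the differential equation and deduce two single
integrals for the generating function of $\mu_n(1+x+y)$. Their common integrand
is expanded in Section \ref{sec:epsilon}. The main results, Theorems
\ref{thm:mu12} and \ref{thm:mu3}, are read off in Section \ref{sec:eval}.
Section \ref{sec:other}, which is not used elsewhere, treats the formula for
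the inner integral $\rho_n$ and the two evaluations of Boyd that also appear in
\cite{bbsw}.

\section{Preliminaries}\label{sec:prelim}

Let $\mean{\,\cdot\,}$ denote the mean over the torus $|x|=|y|=1$. The
\emph{higher Mahler measures} of a polynomial $P$ are
$\mu_n(P):=\mean{\log^n|P|}$, and $\mu:=\mu_1$. Near $s=0$,
\begin{equation}\label{eq:W3}
  W_3(s):=\mean{|1+x+y|^s}=\sum_{n=0}^\infty\mu_n(1+x+y)\,\frac{s^n}{n!}.
\end{equation}
The two-step analogue is a beta integral:
\begin{equation}\label{eq:W2}
\begin{split}
  W_2(s):=\mean{|1+x|^s}
  &=\frac{2^s}{\pi}B\left(\frac12,\frac{1+s}2\right)
  =\frac{\Gamma(1+s)}{\Gamma(1+\frac s2)^2}\\
  &=1+\frac{\pi^2}{24}s^2-\frac{\zeta(3)}4s^3+O(s^4).
\end{split}
\end{equation}

Throughout we write
\[
  S(\theta):=\log\left(2\sin\frac\theta2\right),\quad
  C(\theta):=\log\left(2\cos\frac\theta2\right),\quad
  \lambda:=S+2C,\quad \delta:=\frac\pi3-\theta .
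\]
As in \cite{bbsw,lewin}, the \emph{log-sine integrals}, the
\emph{log-sine-cosine integral} that we need, and the \emph{Clausen functions}
of even order $k$ are
\[
  \Ls{n}{\sigma}:=-\int_0^\sigma S^{n-1}\id\theta,\quad
  \Lsc23{\sigma}:=-\int_0^\sigma SC^2\id\theta,\quad
  \Cl{k}{\sigma}:=\sum_{m=1}^\infty\frac{\sin m\sigma}{m^k}.
\]
We abbreviate $L_n:=\Ls{n}{2\pi/3}$ and $c_k:=\Cl{k}{\pi/3}$. \emph{An integral
sign without limits means $\int_0^{\pi/3}\cdots\id\theta$}, and a prime means
$\md/\md\theta$. Note that $S(\pi/3)=0$.

\section{Log-sine integrals}\label{sec:logsin}

The following values are classical; see \cite{lewin,bbk}. We include their
proofs to keep the paper self-contained.

\begin{proposition}[Integrals up to $\pi/3$]\label{prop:ints}
  We have
  \begin{gather}
    \int(S+C)^k=-\tfrac12L_{k+1},\quad
    \int C^2=L_3+\tfrac1{12}\pi^3,\quad
    \int C^3=L_4-\tfrac32\pi\zeta(3),\label{eq:powers}\\
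    \int S=-c_2,\quad
    \int\delta S=-\tfrac23\zeta(3),\quad
    \int\delta^2S=2c_4-\tfrac23\pi\zeta(3),\label{eq:momS}\\
    \int\lambda=\tfrac13c_2,\quad
    \int\delta^2\lambda=\tfrac13\pi\zeta(3)-\tfrac{14}9c_4,\label{eq:moml}\\
    \int S^3=-\tfrac12\pi\zeta(3)-\tfrac92c_4.\label{eq:S3}
  \end{gather}
\end{proposition}

\begin{proof}
  For \eqref{eq:powers} use $S+C=S(2\theta)$ and $C=S(\pi-\theta)$. The
  integrals of $S^2$ and $S^3$ over $(0,\pi)$ are $\pi^3/12$ and
  $-\frac32\pi\zeta(3)$, by \eqref{eq:W2}.

  For \eqref{eq:momS} and \eqref{eq:moml}, integrate
  $S=-\sum_{m\ge1}\frac{\cos m\theta}{m}$ and
  $C=-\sum_{m\ge1}(-1)^m\frac{\cos m\theta}{m}$ termwise, using
  \[
    \int\delta\cos m\theta=\frac{1-\cos(m\pi/3)}{m^2},\qquad
    \int\delta^2\cos m\theta=\frac{2\pi}{3m^2}-\frac{2\sin(m\pi/3)}{m^3}.
  \]
  Splitting the sums into residue classes gives
  $\sum\cos(m\pi/3)/m^3=\frac13\zeta(3)$, $\Cl2{2\pi/3}=\frac23c_2$ and
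  $\Cl4{2\pi/3}=\frac89c_4$. This yields \eqref{eq:momS}, as well as
  $\int C=\frac23c_2$ and $\int\delta^2C=\frac12\pi\zeta(3)-\frac{16}9c_4$,
  whence \eqref{eq:moml}.

  For \eqref{eq:S3}, integrate $i\log^3z\id z/(1-z)$, which is holomorphic in
  the right half-plane, from $0$ to $\e^{-i\pi/3}$ along two paths. The first
  is $z=1-\e^{i\theta}$, on which $\log z=S-\frac i2(\pi-\theta)$. The second
  is $[0,1]$, whose contribution is imaginary, followed by $z=\e^{-i\theta}$.
  Equating real parts gives
  \[
    \int\left(S^3-\tfrac34(\pi-\theta)^2S\right)=\int\theta^3S'=-3\int\theta^2S.
  \]
  Hence $\int S^3=\int(3\pi\delta-\frac94\delta^2)S$, and \eqref{eq:momS}
  applies.
\end{proof}

\section{Random walks with one variable step}\label{sec:walks}

For $a\ge0$ put
\[
  U_s(a):=\mean{|a+x+y|^s},\qquad D:=a\frac{\partial}{\partial a},
\]
so that $U_s(0)=W_2(s)$ and $U_s(1)=W_3(s)$. The sum $x+y$ has uniform argument
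and, independently, modulus $2\cos\phi$ with $\phi$ uniform in $[0,\pi/2]$.
Therefore
\begin{equation}\label{eq:polar}
  U_s(a)=\frac1{\pi^2}\int_0^\pi\!\int_{-2}^2
  \frac{|a+r\e^{i\psi}|^s}{\sqrt{4-r^2}}\id r\id\psi .
\end{equation}

This is the convolution of $|z|^s$ with the planar density
$p(z)=\pi^{-2}|z|^{-1}(4-|z|^2)^{-1/2}$, which is smooth for $0<|z|<2$. Given
$a\in(0,2)$, split $p$ into a smooth compactly supported part and a part
vanishing near $-a$. Derivatives in $a$ may be put on the density in the first
part and on $|a+z|^s$ in the second. So $U_s(a)$ is smooth for $0<a<2$, and it
and all its $a$-derivatives are holomorphic for $\op{Re}s>-2$.

\begin{proposition}[Differential equations for $U_s$]\label{prop:ode}
  For $s>0$ and $0<a<2$,
  \begin{align}
    D^2U_s&=s^2a^2\,U_{s-2},\label{eq:lap}\\
    a^2(D-s)^3U_s&=4(D-s-1)D^2U_s,\label{eq:ode}\\
    3\,(DU_s)(1)&=s\,W_3(s).\label{eq:euler}
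  \end{align}
\end{proposition}

\begin{proof}
  By holomorphy in $s$ we may assume $s>3$. Then we can differentiate three
  times under the mean. Let
  \[
    F(a,r):=\mean{|a+rx|^s},\qquad H(a,r):=s^2\mean{|a+rx|^{s-2}},\qquad
    E:=r\frac{\partial}{\partial r}.
  \]
  The Laplacian of $|z|^s$ is $s^2|z|^{s-2}$, and $F$ is radial in each of
  $a,r$ when these are taken complex. Thus $D^2F=a^2H$ and $E^2F=r^2H$. Setting
  $r=2\cos\phi$ and averaging the first relation over $\phi\in[0,\pi/2]$ gives
  \eqref{eq:lap}. By homogeneity, $E=s-D$ on $F$ and on its images under $D$
  and $E$. Since $\md/\md\phi=-\tan\phi\cdot E$, we obtain
  \begin{align*}
    \frac{\md}{\md\phi}\left(H\sin\phi\cos\phi\right)
    &=\tfrac14E(r^2H)-(E+1)H\\
    &=\tfrac14(s-D)^3F-a^{-2}(s+1-D)D^2F.
  \end{align*}
  The left side averages to zero, which is \eqref{eq:ode}. Finally,
  $\mean{|a+bx+cy|^s}$ is symmetric in $a,b,c$ and homogeneous of degree $s$.
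  Euler's relation at $(1,1,1)$ is \eqref{eq:euler}.
\end{proof}

Now let $0<s<1$ and $a=2\sin\frac\theta2$ with $0<\theta\le\pi/3$. Then $\e^S=a$
and $\e^\lambda=a(4-a^2)$. Define two functions of $\theta$:
\[
  v:=\pi s\,\sin\theta\;U_{s-2}(a),\qquad
  h:=\pi\left(\frac3s\,DU_s(a)-U_s(a)\right).
\]

\begin{proposition}[Integral forms for $W_3(s)$]\label{prop:int}
  For $0<s<1$ we have
  \begin{align}
    \pi W_3(s)&=\pi W_2(s)-s\int Sv,\label{eq:I}\\
    \pi W_3(s)&=3\int v.\label{eq:II}
  \end{align}
  Moreover,
  \begin{align}
    h(\theta)&=-\pi W_2(s)+\int_0^\theta\bigl(3-sS(\theta)+sS(\phi)\bigr)v(\phi)\id\phi,
    \label{eq:h}\\
    \e^{-s\lambda(\theta)}v(\theta)&=\frac{W_2(-s)}{W_2(s)}
    +\frac{s^2}4\int_0^\theta\e^{-s\lambda(\phi)}h(\phi)\id\phi.\label{eq:v}
  \end{align}
\end{proposition}

\begin{proof}
  We first let $a\to0$ in formula \eqref{eq:polar} for $U_{s-2}$. The range
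  $|r|>1$ makes a bounded contribution. In the remaining range put $r=a\xi$ and
  use dominated convergence:
  \begin{align*}
    a^{1-s}U_{s-2}(a)\;\longrightarrow\;
    &\frac1{2\pi^2}\int_0^\pi\!\int_{-\infty}^\infty
      \left((\xi+\cos\psi)^2+\sin^2\psi\right)^{s/2-1}\md\xi\id\psi\\
    &=\frac1{2\pi^2}\,B\left(\frac12,\frac{1-s}2\right)B\left(\frac12,\frac s2\right)
    =\frac{4^s}{\pi s}\,\frac{W_2(-s)}{W_2(s)}.
  \end{align*}
  As $\sin\theta\sim a$ and $\e^\lambda\sim4a$, it follows that
  \begin{equation}\label{eq:init}
    \e^{-s\lambda}v\longrightarrow W_2(-s)/W_2(s)\qquad(\theta\to0).
  \end{equation}

  We have $\md/\md\theta=S'D$ and $S'=a^{-2}\sin\theta$. So \eqref{eq:lap} says
  that $\pi(DU_s)'=sv$. Since $v$ is bounded, $DU_s$ has a limit as $a\to0$.
  This limit is zero, as otherwise $U_s$ would be unbounded. Integrating twice,
  \begin{equation}\label{eq:U}
    \pi DU_s=s\int_0^\theta v\id\phi,\qquad
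    \pi U_s=\pi W_2(s)+s\int_0^\theta\bigl(S(\theta)-S(\phi)\bigr)v(\phi)\id\phi.
  \end{equation}
  These give \eqref{eq:h}. At $\theta=\pi/3$ the second is \eqref{eq:I}, while
  the first, with \eqref{eq:euler}, is \eqref{eq:II}.

  Lastly put $Y:=D^2U_s$, so that $v=\pi S'Y/s$. Equation \eqref{eq:ode} reads
  \[
    (4-a^2)DY-4Y=s(4-3a^2)Y+a^2s^3h/\pi .
  \]
  Multiply by $\pi S'^2/(s(4-a^2))$ and note that
  \[
    S'^2=\frac{4-a^2}{4a^2},\qquad D\log S'=-\frac4{4-a^2},\qquad
    D\lambda=\frac{4-3a^2}{4-a^2}.
  \]
  The result is $v'=s\lambda'v+\frac14s^2h$. Together with \eqref{eq:init} this
  proves \eqref{eq:v}.
\end{proof}

\section{Expansion of the integrand}\label{sec:epsilon}

Because of the factor $s^2$ in \eqref{eq:v}, one pass through \eqref{eq:h} and
\eqref{eq:v} determines $v$ to third order. Put
\begin{gather*}
  q:=\frac38\delta^2-\frac{\pi^2}{24},\qquad
  h_1:=\int_0^\theta(3\lambda+S)\id\phi-\theta S,\\
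  g:=\frac{\zeta(3)}2+\frac14\int_0^\theta(h_1+3\delta\lambda)\id\phi .
\end{gather*}

\begin{proposition}[Expansion of $v$]\label{prop:exp}
  As $s\to0^+$, uniformly for $0<\theta\le\pi/3$,
  \begin{equation}\label{eq:exp}
    v=1+\lambda s+\left(\frac{\lambda^2}2+q\right)s^2
    +\left(\frac{\lambda^3}6+q\lambda+g\right)s^3+O\bigl((1+\lambda^4)s^4\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $s\le1/2$. Since $3a\le\e^\lambda\le3$, the function $\e^{s\lambda}$ is
  bounded, and each $|\lambda|^k\e^{-s\lambda}$ has an integrable majorant
  independent of $s$. Also $h$ is uniformly bounded. Indeed $0\le U_s\le3$,
  while $v\ge0$, \eqref{eq:U} and \eqref{eq:II} give $0\le3DU_s/s\le W_3(s)\le3$.

  By \eqref{eq:W2} we have $W_2(-s)/W_2(s)=1+\frac12\zeta(3)s^3+O(s^4)$. So
  \eqref{eq:v} shows that $\e^{-s\lambda}v=1+O(s^2)$, and therefore
  $v=1+\lambda s+O((1+\lambda^2)s^2)$. Insert this in \eqref{eq:h}. As
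  $0\le S(\theta)-S(\phi)\le-S(\phi)$, we get, uniformly in $\theta$,
  \[
    h=-3\delta+h_1s+O(s^2).
  \]
  Thus $\e^{-s\lambda}h=-3\delta+(h_1+3\delta\lambda)s$, up to an error whose
  $L^1$ norm is $O(s^2)$. Since $-\frac34\int_0^\theta\delta\id\phi=q$, a second
  use of \eqref{eq:v} gives
  \[
    \e^{-s\lambda}v=1+qs^2+gs^3+O(s^4).
  \]
  Multiplying by $\e^{s\lambda}$ finishes the proof.
\end{proof}

\section[Explicit evaluations for small n]{Explicit evaluations of
$\mu_n(1+x+y)$ for small $n$}\label{sec:eval}

The error in \eqref{eq:exp} is integrable, also after multiplication by $S$. We
may therefore insert \eqref{eq:exp} in \eqref{eq:I} and \eqref{eq:II} and
compare coefficients with \eqref{eq:W3}.

\subsection[Evaluation of mu1 and mu2]{Evaluation of $\mu_1(1+x+y)$ and $\mu_2(1+x+y)$}

\begin{theorem}[Evaluation of $\mu_1$ and $\mu_2$; {\cite[Thm.~5]{bbsw}}]\label{thm:mu12}
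  \[
    \mu_1(1+x+y)=\frac1\pi\Ls2{\frac\pi3},\qquad
    \mu_2(1+x+y)=\frac3\pi\Ls3{\frac{2\pi}3}+\frac{\pi^2}4 .
  \]
\end{theorem}

\begin{proof}
  The coefficient of $s$ in \eqref{eq:I} gives $\pi\mu_1=-\int S$. That of $s^2$
  gives $\pi\mu_2=\frac1{12}\pi^3-2\int S\lambda$. Now $S\lambda=(S+C)^2-C^2$, so
  $\int S\lambda=-\frac32L_3-\frac1{12}\pi^3$ by \eqref{eq:powers}.
\end{proof}

\subsection[Evaluation of mu3]{Evaluation of $\mu_3(1+x+y)$}

Each of the two integrals for $W_3$ gives a formula for $\mu_3$. Below,
\eqref{eq:mu3a} is Theorem~6 of \cite{bbsw}, and \eqref{eq:mu3b} is
Conjecture~1 there.

\begin{theorem}[Evaluation of $\mu_3$]\label{thm:mu3}
  We have
  \begin{align}
    \pi\mu_3(1+x+y)
    &=15\Ls4{\frac{2\pi}3}-18\Lsc23{\frac\pi3}-15\Cl4{\frac\pi3}\nonumber\\
    &\quad-\frac{\pi^2}4\Cl2{\frac\pi3}-17\pi\zeta(3)\label{eq:mu3a}\\
    &=6\Ls4{\frac{2\pi}3}-9\Cl4{\frac\pi3}-\frac{\pi^2}4\Cl2{\frac\pi3}
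    -\frac{13}2\pi\zeta(3).\label{eq:mu3b}
  \end{align}
\end{theorem}

\begin{proof}
  (a) The coefficient of $s^3$ in \eqref{eq:II} gives
  \[
    \pi\mu_3=3\int\lambda^3+18\int(q\lambda+g).
  \]
  Since $\lambda^3=2(S+C)^3-S^3+6C^3+6SC^2$, equations \eqref{eq:powers} and
  \eqref{eq:S3} show that
  \[
    \int\lambda^3=5L_4-6\Lsc23{\frac\pi3}+\frac92c_4-\frac{17}2\pi\zeta(3).
  \]
  Changing the order of integration twice, we find
  \[
    \int g=\frac{\pi\zeta(3)}6+\frac14\int\delta\,(h_1+3\delta\lambda),\qquad
    \int\delta h_1=\int\left(\frac{\delta^2}2(3\lambda+S)-\delta\theta S\right).
  \]
  As $\theta=\frac\pi3-\delta$, it follows from \eqref{eq:momS} and
  \eqref{eq:moml} that
  \begin{align*}
    \int(q\lambda+g)
    &=\frac{\pi\zeta(3)}6+\int\left(\frac32\delta^2-\frac{\pi^2}{24}\right)\lambda
      +\int\left(\frac38\delta^2-\frac\pi{12}\delta\right)S\\
    &=\frac{17}{36}\pi\zeta(3)-\frac{19}{12}c_4-\frac{\pi^2}{72}c_2 .
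  \end{align*}
  This proves \eqref{eq:mu3a}.

  (b) The coefficient of $s^3$ in \eqref{eq:I} gives
  \[
    \pi\mu_3=-\frac32\pi\zeta(3)-3\int S\lambda^2-6\int qS .
  \]
  This time the mixed terms disappear, because
  $3S\lambda^2=4(S+C)^3-S^3-4C^3$. By Proposition \ref{prop:ints},
  \[
    3\int S\lambda^2=-6L_4+\frac92c_4+\frac{13}2\pi\zeta(3),\qquad
    6\int qS=\frac92c_4+\frac{\pi^2}4c_2-\frac32\pi\zeta(3).
  \]
  This proves \eqref{eq:mu3b}.
\end{proof}

Subtracting the two formulae gives the relation of \cite[(A.30)]{dk1}, in the
form stated in \cite[\S5]{bbsw}.

\begin{corollary}[Reduction of $\op{Lsc}_{2,3}(\pi/3)$]\label{cor:lsc}
  \[
    12\Lsc23{\frac\pi3}=6\Ls4{\frac{2\pi}3}-4\Cl4{\frac\pi3}-7\pi\zeta(3).
  \]
\end{corollary}

\section{The inner integral and two evaluations of Boyd}\label{sec:other}

For $|\alpha|<1$ let $\rho_n(\alpha):=\mu_n(1-\alpha x)$, and let
$\Li_{w_1,\dots,w_\ell}(z):=\sum_{m_1>\dots>m_\ell>0}z^{m_1}m_1^{-w_1}\cdots m_\ell^{-w_\ell}$.
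The next result is proved in \cite{bbsw} by counting terms in products of
cosines. It can instead be read off from Akatsuka's generating function
\cite{akatsuka}.

\begin{theorem}[Evaluation of $\rho_n$; {\cite[Thm.~8]{bbsw}}]
  For $-1<\alpha<1$ and $n\ge2$,
  \[
    \rho_n(\alpha)=(-1)^nn!\sum_w4^{\ell-n}\Li_w(\alpha^2),
  \]
  summed over all $w=(w_1,\dots,w_\ell)\in\{1,2\}^\ell$, $\ell\ge1$, with
  $w_1=2$ and $w_1+\dots+w_\ell=n$.
\end{theorem}

\begin{proof}
  Parseval's identity for $(1-\alpha x)^{s/2}$ gives
  \[
    \sum_{n\ge0}\rho_n(\alpha)\frac{s^n}{n!}
    =\sum_{m\ge0}\binom{s/2}{m}^2\alpha^{2m}
    =1+\sum_{m\ge1}\frac{s^2\alpha^{2m}}{4m^2}
     \prod_{j=1}^{m-1}\left(1-\frac sj+\frac{s^2}{4j^2}\right).
  \]
  On expanding, each entry $1$ of $w$ carries a factor $-s$, and each of the
  $n-\ell$ entries $2$ a factor $s^2/4$.
\end{proof}

The following formulae were conjectured by Boyd and first proved by Touafek
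\cite{touafek}. Our proof is a small variant of the one in
\cite[Thm.~10]{bbsw}, with a factorization in place of a tabulated integral.

\begin{theorem}[Boyd's evaluations]
  Let $P_k:=y^2(x+1)^2+y(x^2+kx+1)+(x+1)^2$. Then
  $\mu(P_6)=\frac{16}{3\pi}\Cl2{\frac\pi2}$ and
  $\mu(P_{-10})=\frac{20}{3\pi}\Cl2{\frac\pi3}$.
\end{theorem}

\begin{proof}
  With $y=\e^{2i\theta}$,
  \[
    P_6/y=4\cos^2\theta\,(x+1)^2-(x-1)^2,\qquad
    P_{-10}/y=3(x-1)^2-4\sin^2\theta\,(x+1)^2.
  \]
  For $\alpha,\beta>0$, Jensen's formula shows that both factors
  $\alpha(x+1)\pm\beta(x-1)$ have Mahler measure $\log(\alpha+\beta)$. So the
  two measures are $4/\pi$ times the integrals over $(0,\pi/2)$ of
  \begin{align*}
    \log(1+2\cos\theta)&=S(3\theta)-S(\theta),\\
    \log(\sqrt3+2\sin\theta)&=S(\theta+\tfrac\pi3)+S(\theta+\tfrac{2\pi}3).
  \end{align*}
  Since $\op{Cl}_2'=-S$ and $\Cl2{2\pi-\theta}=-\Cl2{\theta}$, these integrals
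  are $\frac43\Cl2{\frac\pi2}$ and $c_2+\Cl2{\frac{2\pi}3}=\frac53c_2$.
\end{proof}

\section{Conclusion}

The three evaluations
\begin{align*}
  \mu_1(1+x+y)&=\frac1\pi\Ls2{\frac\pi3},\\
  \mu_2(1+x+y)&=\frac3\pi\Ls3{\frac{2\pi}3}+\frac{\pi^2}4,\\
  \mu_3(1+x+y)&=\frac6\pi\Ls4{\frac{2\pi}3}-\frac9\pi\Cl4{\frac\pi3}
  -\frac\pi4\Cl2{\frac\pi3}-\frac{13}2\zeta(3)
\end{align*}
are consecutive coefficients of the single identity \eqref{eq:I}. The argument
$2\pi/3$ occurs because $S\lambda$ and $S\lambda^2$ are linear combinations of
powers of $S$, $C$ and $S+C$. Corollary \ref{cor:lsc} reflects the symmetry
\eqref{eq:euler} among three equal steps.

Equations \eqref{eq:h} and \eqref{eq:v} can be iterated to any order. However,
$S\lambda^3$ is not such a combination, and we have not carried out the further
reductions needed for $\mu_4(1+x+y)$. For that value see \cite{bbsw,zhou}.

\begin{thebibliography}{99}

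\bibitem{akatsuka} H.~Akatsuka. Zeta Mahler measures.
\emph{J. Number Theory}, 129:2713--2734, 2009.

\bibitem{bbsw} D.~Borwein, J.~M. Borwein, A.~Straub, and J.~Wan. Log-sine
evaluations of Mahler measures, II. \emph{Integers}, 12A:\#A5, 2012.
Statements are numbered as in the preprint arXiv:1103.3035.

\bibitem{bbk} J.~M. Borwein, D.~J. Broadhurst, and J.~Kamnitzer. Central
binomial sums, multiple Clausen values, and zeta values.
\emph{Experiment. Math.}, 10:25--34, 2001.

\bibitem{logsin-ev} J.~M. Borwein and A.~Straub. Special values of generalized
log-sine integrals. In \emph{Proceedings of ISSAC 2011}. ACM, 2011.

\bibitem{logsin1} J.~M. Borwein and A.~Straub. Log-sine evaluations of Mahler
measures. \emph{J. Aust. Math. Soc.}, 92:15--36, 2012.

\bibitem{bswz} J.~M. Borwein, A.~Straub, J.~Wan, and W.~Zudilin. Densities of
short uniform random walks. \emph{Canad. J. Math.}, 64:961--990, 2012.

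\bibitem{dk1} A.~I. Davydychev and M.~Yu. Kalmykov. New results for the
$\varepsilon$-expansion of certain one-, two- and three-loop Feynman diagrams.
\emph{Nuclear Phys. B}, 605:266--318, 2001.

\bibitem{dk2} A.~I. Davydychev and M.~Yu. Kalmykov. Massive Feynman diagrams
and inverse binomial sums. \emph{Nuclear Phys. B}, 699:3--64, 2004.

\bibitem{kwy} M.~Yu. Kalmykov, B.~F.~L. Ward, and S.~Yost. All order
$\varepsilon$-expansion of Gauss hypergeometric functions with integer and
half-integer values of parameters. arXiv:hep-th/0612240, 2006.

\bibitem{klo} N.~Kurokawa, M.~Lal\'in, and H.~Ochiai. Higher Mahler measures
and zeta functions. \emph{Acta Arith.}, 135:269--297, 2008.

\bibitem{lnrr} M.~N. Lal\'in, S.~S. Nair, B.~Ringeling, and S.~Roy. Random
walks through the areal Mahler measure: steps in the complex plane.
arXiv:2503.22536, 2025.

\bibitem{lewin} L.~Lewin. \emph{Polylogarithms and Associated Functions}.
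North-Holland, 1981.

\bibitem{maillot} V.~Maillot. G\'eom\'etrie d'Arakelov des vari\'et\'es toriques
et fibr\'es en droites int\'egrables. \emph{M\'em. Soc. Math. Fr.}, 80, 2000.

\bibitem{ringeling} B.~Ringeling. Special zeta Mahler functions.
arXiv:2012.09506, 2020.

\bibitem{smyth} C.~J. Smyth. On measures of polynomials in several variables.
\emph{Bull. Austral. Math. Soc.}, 23:49--63, 1981.

\bibitem{touafek} N.~Touafek. Mahler's measure: proof of two conjectured
formulae. \emph{An. \c{S}t. Univ. Ovidius Constan\c{t}a}, 16(2):127--136, 2008.

\bibitem{zhou} Y.~Zhou. Hyper-Mahler measures via Goncharov--Deligne cyclotomy.
arXiv:2210.17243, 2022.

\end{thebibliography}

\end{document}
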